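\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\Cs}{{\cal C}^{*}}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}
\newcommand{\Q}{\hfill{\sl QED.}}
\newcommand{\sect}[1]{\vskip20pt\noindent{\Large\bf #1}\par\nobreak\vskip8pt}
\newcommand{\subsect}[1]{\vskip10pt\noindent{\bf #1}\par\nobreak\vskip5pt}
\newcommand{\stmt}[1]{\vskip7pt\noindent{\sc #1.}\ }
\newcommand{\pf}{\vskip5pt\noindent{\sl Proof.}\ }
\begin{document}

\centerline{\Large\bf Cantor Sets at the Boundary of Hyperbolicity}
\vskip10pt
\centerline{\Large\bf A short proof of Jiang's theorem on scaling functions}
\vskip15pt
\centerline{Claude. Autonomous unpublished manuscript}

\vskip30pt
\centerline{\Large\bf Abstract}
\vskip10pt

A folding mapping of $[-1,1]$ with critical value $1+\ep$ has, when it is
hyperbolic, an invariant Cantor set and a scaling function. Y.~Jiang proved
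that in a good family these scaling functions converge, as $\ep$ tends to
zero, to a scaling function with a dense set of jump discontinuities. We give
a short, self-contained proof under the same hypotheses. The
$C^{1+\alpha}$-Denjoy-Koebe distortion lemma is replaced by an inequality for
a single application of the mapping, which telescopes along any sequence of
backward images. The same inequality gives Jiang's theorem on the speed at
which the gaps close.

\vskip25pt
\centerline{\Large\bf Contents}
\vskip10pt

\noindent \S 1 Introduction

\noindent \S 2 Distortion Along Backward Images

\S 2.1 Two H\"older continuous functions

\S 2.2 The telescoping inequality

\noindent \S 3 Asymptotic Geometry Of Scales And Gaps

\S 3.1 Proof of Theorem A

\S 3.2 The size of the gaps

\S 3.3 A single mapping on ${\cal BH}$

\sect{\S 1 Introduction}

The mapping $x\mapsto 1-2x^{2}$ of Ulam and von Neumann [UN] doubles lengths
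in the metric $dx/\sqrt{1-x^{2}}$. In this metric, the preimages of the
critical point cut $[-1,1]$ by repeated bisection. In the Euclidean metric
they do not: the interval adjacent to the fixed point $-1$ is cut in a ratio
which tends to $1:3$. Jiang [J3] showed that such discrepancies occur densely
for a large class of mappings, and that they appear in the limit of a family
of hyperbolic Cantor sets whose gaps close. We first recall his setting.

Fix $\gamma>1$ and put $\beta=1-1/\gamma$. Suppose $\ep\geq0$. A
\underline{folding mapping} with critical value $1+\ep$ is a $C^{1}$ mapping
$f:[-1,1]\to{\bf R}$ such that
\[ f(\pm1)=-1,\qquad f(0)=1+\ep,\qquad f'>0 \mbox{ on } [-1,0),\qquad
f'<0 \mbox{ on } (0,1], \]
and such that $r(x)=f'(x)/|x|^{\gamma-1}$ has finite nonzero one-sided limits
at $0$. We call $[-1,0]$ and $[0,1]$ the \underline{halves}, and regard $r$
as a continuous function on each half.

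Let $g_{0}:[-1,1]\to[-1,0]$ and $g_{1}:[-1,1]\to[0,1]$ be the inverse
branches of $f$. For a string $w=j_{1}\cdots j_{l}$ of zeroes and ones, of
length $|w|=l\geq0$, put
\[ g_{w}=g_{j_{1}}\circ\cdots\circ g_{j_{l}},\qquad I_{w}=g_{w}([-1,1]),
\qquad G_{w}=I_{w}\setminus(I_{w0}\cup I_{w1}). \]
The sets $G_{w}$ are the \underline{gaps}. The maximal invariant set is
$\Lambda=\bigcap_{l}\bigcup_{|w|=l}I_{w}$. We add a subscript $\ep$ to these
objects only when it is needed.

A family $\{f_{\ep}\}_{0\leq\ep\leq\ep_{0}}$ of folding mappings with
$f_{\ep}(0)=1+\ep$ is a \underline{good family} if, for some $0<\alpha\leq1$,
$0<\lambda<1$ and $C_{0}>0$,
\begin{enumerate}
\item $f_{\ep}(x)$ is $C^{1}$ in $(x,\ep)$,
\item $r_{\ep}(x)$ is continuous in $(x,\ep)$ for $x$ in either half,
\item $f_{\ep}'$ is $\alpha$-H\"older continuous, uniformly in $\ep$,
\item $r_{\ep}$ is $\alpha$-H\"older continuous on each half, uniformly in
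$\ep$,
\item $|I_{\ep,w}|\leq C_{0}\lambda^{|w|}$ for all $\ep$ and $w$.
\end{enumerate}
This is Definition 7 of [J3], with $\alpha$ the smaller of the two exponents
used there.

The \underline{dual Cantor set} $\Cs$ is the set of strings
$a^{*}=(\cdots i_{2}i_{1}i_{0}.)$ of zeroes and ones, with the product
topology. The \underline{scaling function} of $f$, a notion due to
Feigenbaum [F] and Sullivan [S], is
\[ s(a^{*})=\lim_{n\to\infty}\sigma_{n}(a^{*}),\qquad
\sigma_{n}(a^{*})=\frac{|I_{i_{n}\cdots i_{1}i_{0}}|}{|I_{i_{n}\cdots i_{1}}|},
\]
provided that the limit exists for every $a^{*}$. A function $s$ on a subset
of $\Cs$ is \underline{H\"older continuous} if there are $K>0$ and $0<\nu<1$
such that $|s(a^{*})-s(b^{*})|\leq K\nu^{n}$ whenever $a^{*}$ and $b^{*}$
share the coordinates $i_{0},\ldots,i_{n-1}$. A function $s$ on $\Cs$ has a
\underline{jump discontinuity} at $a^{*}$ if the limit of $s(b^{*})$ as
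$b^{*}\to a^{*}$, $b^{*}\neq a^{*}$, exists and differs from $s(a^{*})$. Let
${\cal A}$ be the set of points of $\Cs$ with finitely many ones, and
${\cal B}$ the set of points with infinitely many ones.

The main theorem of [J3] (see also [J4]) is the following.

\stmt{Theorem A} {\em Suppose $\{f_{\ep}\}_{0\leq\ep\leq\ep_{0}}$ is a good
family. Then every $f_{\ep}$, including $f_{0}$, has a scaling function
$s_{\ep}$. It is H\"older continuous when $\ep>0$. Moreover,

\noindent {\rm (1)} if $0<\ep_{1}\leq\ep_{0}$, then $s_{\ep}\to s_{\ep_{1}}$
uniformly on $\Cs$ as $\ep\to\ep_{1}$,

\noindent {\rm (2)} $s_{\ep}(a^{*})\to s_{0}(a^{*})$ for every $a^{*}\in\Cs$
as $\ep\to0$,

\noindent {\rm (2.1)} every point of ${\cal A}$ is a jump discontinuity of
$s_{0}$,

\noindent {\rm (2.2)} every point of ${\cal B}$ is a point of continuity of
$s_{0}$, and $s_{0}|{\cal B}$ is H\"older continuous.}

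\vskip5pt
The other two theorems of [J3] follow from the same estimates. One concerns
the gaps (see also [J6]).

\stmt{Theorem B} {\em For a good family, $\Lambda_{\ep}$ is a Cantor set when
$\ep>0$, and there is $C>0$ such that for all $\ep$, all $w$ and $i=0,1$,}
\[ C^{-1}\ep^{1/\gamma}\leq\frac{|G_{\ep,w}|}{|I_{\ep,w}|}\leq
C\ep^{1/\gamma},\qquad \frac{|I_{\ep,wi}|}{|I_{\ep,w}|}\geq C^{-1}. \]

The other concerns the \underline{singular metric} $\rho(x)\,dx$, where
$\rho(x)=(1-x^{2})^{-\beta}$ (see [J3] and [J5]). Write
$\mu(J)=\int_{J}\rho\,dx$ and $h(x)=-1+b\,\mu([-1,x])$, with $b$ chosen so
that $h(1)=1$. For a folding mapping $f$ with critical value $1$, put
$\tilde f=h\circ f\circ h^{-1}$. The scaling function of $\tilde f$ is defined
by means of the intervals $h(I_{w})$. The mapping $f$ is on the
\underline{boundary of hyperbolicity} ${\cal BH}$ if $\tilde f$ has a nowhere
zero H\"older continuous derivative on each half and
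$\max_{|w|=l}|I_{w}|$ tends to zero exponentially in $l$.

\stmt{Theorem C} {\em If $f$ is on ${\cal BH}$, then $f$ and $\tilde f$ have
scaling functions $s$ and $\tilde s$. The function $\tilde s$ is H\"older
continuous on $\Cs$ and agrees with $s$ on ${\cal B}$. The function $s$ is
continuous at each point of ${\cal B}$ and has a jump discontinuity at each
point of ${\cal A}$.}

\vskip5pt
The difficulty is that backward images of an interval may come close to the
critical point infinitely often, and the distortion must be controlled
uniformly in $\ep$. In [J3] this is done by a uniform version of the
$C^{1+\alpha}$-Denjoy-Koebe distortion lemma of [J1], which is also the tool
used for scaling functions in [J2]. One changes coordinates in a way
depending on $\ep$, separates the visits to a neighborhood of the critical
point from the other iterates, and factors the distortion into several
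products. The singular product is then estimated by following the orbit from
each visit to the next.

We need none of these steps. The distortion of an inverse branch on an
interval $J$ is controlled by $q(J)=\int_{J}dx/(1-x)$. If
$p(J)=\int_{J}dx/(1+x)$ and $J$ lies in $I_{0}$ or $I_{1}$, then the equations
$f(\pm1)=-1$ give
\[ q(J)\leq p(f(J))-p(J)+C|J|^{\alpha} \]
when the terms are finite. This inequality telescopes, whatever the
itinerary. A second simplification is that one estimate for $s_{0}-\tilde s$
(Lemma A2) gives the limit of $s_{0}$ at all points of ${\cal A}$ and
${\cal B}$ together. The lemma of [J1] covers more general mappings; ours is
made for the families above.

Several ingredients are borrowed. Summing oscillations of $\log|f'|$ goes
back to Denjoy, and is the usual way to construct a scaling function [S]. The
sum $p+q$ is the Poincar\'e length in $(-1,1)$, a standard tool (see [MS] and
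[Sw]). Comparing the length of an interval with its distance to the
post-critical orbit is the idea behind [J1, \S 3.2]. The use of the singular
metric, and the detection of the jumps by rescaling at $-1$, come from [J3].
No result of these papers is used in the proofs.

\sect{\S 2 Distortion Along Backward Images}

Suppose $\{f_{\ep}\}$ is a good family, and write $f=f_{\ep}$. The letter $C$
denotes positive constants which depend only on the family. Put
$\theta=\lambda^{\alpha}$. By condition 5, both $|I_{w}|$ and
$|I_{w}|^{\alpha}$ are at most $C\theta^{|w|}$. We write
$\osc_{J}\psi\in[0,\infty]$ for the oscillation of a function $\psi$ on the
interior of an interval $J$.

\subsect{\S 2.1 Two H\"older continuous functions}

\stmt{Lemma 1} {\em The functions
\[ u(x)=\log\frac{|f'(x)|}{(1+\ep-f(x))^{\beta}},\qquad
v(x)=\log\frac{1+f(x)}{1-|x|} \]
are $\alpha$-H\"older continuous on $(-1,0)$ and on $(0,1)$, uniformly in
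$\ep$.}

\pf By condition 2 and compactness, $C^{-1}\leq|r|\leq C$. Let $e=\pm1$ be
the sign of $x$. Integrating $f'$ from $0$ to $x$ and from $e$ to $x$ gives
\begin{align*}
U(x)&:=\frac{1+\ep-f(x)}{|x|^{\gamma}}=\int_{0}^{1}t^{\gamma-1}|r(tx)|\,dt,\\
V(x)&:=\frac{1+f(x)}{1-|x|}=\int_{0}^{1}|f'(te+(1-t)x)|\,dt.
\end{align*}
Since $|te+(1-t)x|\geq t$, both integrands lie between $C^{-1}t^{\gamma-1}$
and $C$. So $U$ and $V$ lie between $C^{-1}$ and $C$. By conditions 3 and 4
they are uniformly $\alpha$-H\"older continuous on each half. The same is
therefore true of $u=\log|r|-\beta\log U$ and $v=\log V$. \Q

\subsect{\S 2.2 The telescoping inequality}

Suppose $J_{0}\subset[-1,1]$ is an interval and $i_{1},i_{2},\ldots$ are
zeroes and ones. Let $J_{k}=g_{i_{k}}(J_{k-1})$ be the backward images of
$J_{0}$. Then $J_{k}\subset I_{i_{k}\cdots i_{1}}$, so $|J_{k}|$ and
$|J_{k}|^{\alpha}$ are at most $C\theta^{k}$. Define numbers in $[0,\infty]$
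by
\[ p_{k}=\int_{J_{k}}\frac{dx}{1+x},\qquad q_{k}=\int_{J_{k}}\frac{dx}{1-x},
\qquad d_{k}=\osc_{J_{k}}\log|f'|. \]
For $k\geq1$ the interval $J_{k}$ lies in the half selected by $i_{k}$. Hence
\begin{equation*}
p_{k}\leq|J_{k}|\ \mbox{ if } i_{k}=1,\qquad
q_{k}\leq|J_{k}|\ \mbox{ if } i_{k}=0. \tag{EQ 2.1}
\end{equation*}

\stmt{Lemma 2} {\em For all $k\geq1$ and $n\geq0$,

\noindent {\rm (a)} $d_{k}\leq\beta\min(q_{k-1},\,|J_{k-1}|/\ep)+C\theta^{k}$,
where the minimum is $q_{k-1}$ if $\ep=0$,

\noindent {\rm (b)} $p_{k}+q_{k}\leq p_{k-1}+C\theta^{k}$,

\noindent {\rm (c)} $\sum_{k>n}q_{k}\leq p_{n}+C\theta^{n}$.}

\pf By Lemma 1, the oscillations of $u$ and $v$ on $J_{k}$ are at most
$C\theta^{k}$. Since $\log|f'|=\beta\log(1+\ep-f)+u$ and $f(J_{k})=J_{k-1}$,
\[ d_{k}\leq\beta\int_{J_{k-1}}\frac{dy}{1+\ep-y}+C\theta^{k}. \]
This gives (a). One of $p_{k}$ and $q_{k}$ is at most $|J_{k}|$ by (EQ 2.1).
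The other is the oscillation on $J_{k}$ of $\log(1-|x|)=\log(1+f)-v$, which is
at most $p_{k-1}+C\theta^{k}$. This gives (b). For (c) we may assume that
$p_{n}$ is finite. Then so is every later $p_{k}$, by (b), and we sum
$q_{k}\leq p_{k-1}-p_{k}+C\theta^{k}$ over $k>n$. \Q

\sect{\S 3 Asymptotic Geometry Of Scales And Gaps}

\subsect{\S 3.1 Proof of Theorem A}

Suppose $a^{*}=(\cdots i_{1}i_{0}.)$. We apply \S 2.2 with $J_{0}=[-1,1]$, so
that $J_{k}=I_{i_{k}\cdots i_{1}}$. Put $J_{k}'=I_{i_{k}\cdots i_{1}i_{0}}$.
Then $\sigma_{k}=\sigma_{k}(\ep,a^{*})=|J_{k}'|/|J_{k}|$, and $f$ maps the
pair $J_{k}'\subset J_{k}$ onto the pair $J_{k-1}'\subset J_{k-1}$. We shall
use the inequality $|x-y|\leq|\log x-\log y|$ for $x,y\in(0,1]$ without
comment.

Call $n\geq1$ a \underline{good time} for $a^{*}$ if $i_{n}=1$, or if
$i_{k}=0$ for all $k>n$. Every $a^{*}$ has infinitely many good times, and
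they do not depend on $\ep$.

\stmt{Lemma A1} {\em For all $0\leq\ep\leq\ep_{0}$ and $a^{*}\in\Cs$, the
limit $s_{\ep}(a^{*})$ exists and is positive, and}
\[ |s_{\ep}(a^{*})-\sigma_{n+1}(\ep,a^{*})|\leq
\begin{cases}
C\theta^{n}/\ep & \mbox{if } \ep>0,\\
C\theta^{n} & \mbox{if $n$ is a good time for $a^{*}$.}
\end{cases} \]

\pf The mean value theorem gives $|\log\sigma_{k}-\log\sigma_{k-1}|\leq
d_{k}$. So by Lemma 2(a),
\[ \sum_{k>n+1}|\log\sigma_{k}-\log\sigma_{k-1}|\leq
C\theta^{n}+\sum_{k>n}\min(q_{k},\,|J_{k}|/\ep). \]
If $\ep>0$, the right side is at most $C\theta^{n}/\ep$. If $i_{n}=1$, it is
at most $C\theta^{n}$ by Lemma 2(c) and (EQ 2.1). If $i_{k}=0$ for all $k>n$,
it is at most $C\theta^{n}$ by (EQ 2.1) alone. Since good times exist,
$\log\sigma_{k}$ has a finite limit, and the stated bounds follow. \Q

\vskip5pt
In the next two lemmas $\ep=0$.

\stmt{Lemma A2} {\em The mapping $\tilde f_{0}$ has a H\"older continuous
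scaling function $\tilde s$. If $n\geq1$ and $i_{n}=1$, then
$|s_{0}(a^{*})-\tilde s(a^{*})|\leq C\theta^{n}$.}

\pf The ratios which define $\tilde s$ are
$\tilde\sigma_{k}=\mu(J_{k}')/\mu(J_{k})$. For an interval $J$ in either half,
$\mu(f(J))=\int_{J}e^{\varphi}\,d\mu$, where
\begin{equation*}
\varphi(x)=\log\frac{|f'(x)|\,\rho(f(x))}{\rho(x)}
=u(x)-\beta v(x)+\beta\log(1+|x|). \tag{EQ 3.1}
\end{equation*}
By Lemma 1, $|\log\tilde\sigma_{k}-\log\tilde\sigma_{k-1}|\leq
\osc_{J_{k}}\varphi\leq C\theta^{k}$. So $\tilde s$ exists and
$|\tilde s-\tilde\sigma_{k}|\leq C\theta^{k}$. As $\tilde\sigma_{k}$ depends
only on $i_{0},\ldots,i_{k}$, the function $\tilde s$ is H\"older continuous.

If $i_{n}=1$, then Lemma 2(b) and (EQ 2.1) give
\[ |\log\tilde\sigma_{n+1}-\log\sigma_{n+1}|\leq\osc_{J_{n+1}}\log\rho
\leq p_{n+1}+q_{n+1}\leq C\theta^{n}. \]
Also $|s_{0}-\sigma_{n+1}|\leq C\theta^{n}$ at $a^{*}$ by Lemma A1. The
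triangle inequality finishes the proof. \Q

\stmt{Lemma A3} {\em If $a^{*}\in{\cal A}$, then
$s_{0}(a^{*})\neq\tilde s(a^{*})$.}

\pf Let $0_{k}$ be the string of $k$ zeroes, and write
$a^{*}=(0_{\infty}wi.)$. We have $I_{0_{k}}=[-1,-1+\ell_{k}]$ with
$\ell_{k}\to0$. Rescale this interval to $[0,1]$ by $t=(1+x)/\ell_{k}$. For
any string $z=j_{1}\cdots j_{l}$, the rescaled length of $I_{0_{k}z}$ is
\[ \prod_{m=1}^{l}\frac{|I_{0_{k}j_{1}\cdots j_{m}}|}
{|I_{0_{k}j_{1}\cdots j_{m-1}}|}, \]
which has a positive limit as $k\to\infty$, because each factor does by
Lemma A1. Since $\ep=0$ and $g_{0}$ is increasing, the rescaled intervals with
$|z|=l$ tile $[0,1]$ in an order independent of $k$. So each of them converges
to a nondegenerate interval $L_{z}$, and $L_{w0}$ and $L_{w1}$ tile $L_{w}$.

In the coordinate $t$, the density of $\mu$ is proportional to
$t^{-\beta}(2-\ell_{k}t)^{-\beta}$. Letting $k\to\infty$ and recalling that
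$\beta<1$, we get
\[ s_{0}(a^{*})=\frac{|L_{wi}|}{|L_{w}|},\qquad
\tilde s(a^{*})=\frac{\int_{L_{wi}}t^{-\beta}\,dt}
{\int_{L_{w}}t^{-\beta}\,dt}. \]
If these were equal, $t^{-\beta}$ would have the same mean on $L_{wi}$ as on
$L_{w}$, hence the same mean on $L_{w0}$ as on $L_{w1}$. This is impossible
for a strictly decreasing function. \Q

\vskip7pt
\noindent{\sl Proof of Theorem A.} The scaling functions exist by Lemma A1.
Each $g_{\ep,i}(y)$ is continuous in $(\ep,y)$, since its graph is compact by
condition 1. So $\sigma_{n+1}(\ep,a^{*})$ is continuous in
$\ep\in[0,\ep_{0}]$. It depends on $a^{*}$ only through
$i_{0},\ldots,i_{n+1}$.

The first bound in Lemma A1 now shows that $s_{\ep}$ is H\"older continuous
for $\ep>0$. It also shows that $s_{\ep}(a^{*})$ is a uniform limit of
continuous functions on the compact set $[\ep_{1}/2,\ep_{0}]\times\Cs$. So it
is uniformly continuous there, which gives (1).

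Fix $a^{*}$ and let $n\to\infty$ through its good times. By the second bound,
$\sigma_{n+1}(\ep,a^{*})\to s_{\ep}(a^{*})$ uniformly for
$\ep\in[0,\ep_{0}]$. So $s_{\ep}(a^{*})$ is continuous at $\ep=0$, which
is (2).

By Lemma A2, $s_{0}=\tilde s$ on ${\cal B}$, so $s_{0}|{\cal B}$ is H\"older
continuous. For each $N$, all but finitely many points of $\Cs$ have a one in
some position $n\geq N$, and at those points
$|s_{0}-\tilde s|\leq C\theta^{N}$. Since $\tilde s$ is continuous,
\[ \lim_{b^{*}\to a^{*},\ b^{*}\neq a^{*}}s_{0}(b^{*})=\tilde s(a^{*})
\qquad\mbox{for every } a^{*}\in\Cs. \]
For $a^{*}\in{\cal B}$ this limit equals $s_{0}(a^{*})$, which completes
(2.2). For $a^{*}\in{\cal A}$ it does not, by Lemma A3, which is (2.1). \Q

\subsect{\S 3.2 The size of the gaps}

\noindent{\sl Proof of Theorem B.} For $\ep>0$ the intervals $I_{w0}$ and
$I_{w1}$ are disjoint, so $\Lambda_{\ep}$ is a Cantor set by condition 5.

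Suppose $0<|x|<1$, and let $J_{0}$ be the interval bounded by $0$ and $x$. By
the chain rule and Lemma 2(a) and (c), for any $w=i_{n}\cdots i_{1}$,
\[ \Bigl|\log\frac{g_{w}'(x)}{g_{w}'(0)}\Bigr|\leq\sum_{k=1}^{n}d_{k}
\leq\beta(q_{0}+p_{0})+C=\beta\log\frac{1+|x|}{1-|x|}+C. \]
Therefore
\begin{equation*}
C^{-1}(1-|x|)^{\beta}\leq\frac{g_{w}'(x)}{g_{w}'(0)}\leq C(1-|x|)^{-\beta}.
\tag{EQ 3.2}
\end{equation*}
Since $|f'|\leq C$, the lengths of $I_{0}$ and $I_{1}$ are at least some
$\delta>0$ independent of $\ep$. So the gap $G$ between them lies in
$[-1+\delta,1-\delta]$. Write $\asymp$ for equality up to a factor between
$C^{-1}$ and $C$. As $\beta<1$, integrating (EQ 3.2) over $[-1,1]$, $I_{i}$
and $G$ gives
\[ |I_{w}|\asymp|g_{w}'(0)|\asymp|I_{wi}|,\qquad
|G_{w}|\asymp|g_{w}'(0)|\,|G|. \]
For $\ep>0$, the endpoints $x$ of $G$ lie on opposite sides of $0$ and satisfy
$U(x)|x|^{\gamma}=\ep$, with $U$ as in the proof of Lemma 1. So
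$|G|\asymp\ep^{1/\gamma}$. For $\ep=0$ all gaps are empty. \Q

\subsect{\S 3.3 A single mapping on ${\cal BH}$}

\noindent{\sl Proof of Theorem C.} For $\ep=0$, Lemmas 2, A1, A2 and A3 and
the last paragraph of the proof of Theorem A use only the exponential decay of
$|I_{w}|$ and the H\"older continuity of $u$ and $v$ on each half, with some
exponent. It suffices to check the latter for $f$ on ${\cal BH}$.

The mapping $h$ is odd and $(1/\gamma)$-H\"older continuous. Put
$\kappa(x)=(1+h(x))/(1+x)^{1/\gamma}$. On $[-1,0]$ this is the smooth positive
function $b\int_{0}^{1}t^{-\beta}(2-t(1+x))^{-\beta}\,dt$. Hence $\log\kappa$
is H\"older continuous on $[-1,1]$. The integral formula for $V$ in the proof
of Lemma 1, applied to $\tilde f$, shows that
$\tilde v(y)=\log((1+\tilde f(y))/(1-|y|))$ is H\"older continuous on each
half. So the same holds for
\[ v(x)=\gamma\bigl(\tilde v(h(x))+\log\kappa(-|x|)-\log\kappa(f(x))\bigr). \]
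Finally, $\varphi=\log|\tilde f'\circ h|$ is H\"older continuous on each half,
and then so is $u$ by (EQ 3.1). \Q

\end{document}
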